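# A short proof of symmetry for fractional Hartree equations with a singular set of zero capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Jevnikar and Yang proved hyperplane symmetry and strict monotonicity for positive singular solutions of $(-\Delta)^su=(|x|^{-\mu}*u^p)u^q$ outside a compact set of zero capacity. We give one short proof of all three of their main theorems. A test function shows that $u$ is the Riesz potential of the right-hand side plus a nonnegative measure on the singular set. This measure has a favourable sign under every reflection we use, so it can be discarded. The proof needs no energy estimates near the reflected singular set, no maximum principle and no regularity bootstrap.

## 1. The theorem

Let $N\ge1$, $0<s<1$, $N>2s$, $0<\mu<N$ and $p,q>1$. Put

$$
d=N-2s,\quad S=\frac{2N}{d},\quad S'=\frac{2N}{N+2s},\quad P=\frac{2N-\mu}{d},\quad m=\frac{N(p+q-1)}{N+2s-\mu}.
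$$

Write $L=(-\Delta)^s$ and $k_\beta(x)=|x|^{-\beta}$. Let $[\,\cdot\,]$ be the Gagliardo $H^s$ seminorm, and let $\mathcal L_s=L^1(\mathbb R^N,(1+|x|)^{-N-2s}dx)$.

A compact set $\Gamma$ has *zero capacity* if there are $\phi_j\in C_c^\infty(\mathbb R^N)$ with $\phi_j\ge1$ near $\Gamma$ and $\|\phi_j\|_2+[\phi_j]\to0$. Such a set is Lebesgue null.

As in [1], a *positive weak solution* is a function $u\in\mathcal L_s\cap H^s_{\rm loc}(\mathbb R^N\setminus\Gamma)$, positive a.e., such that

$$
V:=k_\mu*u^p<\infty\ \text{ a.e.},\qquad f:=Vu^q\in L^1_{\rm loc}(\mathbb R^N\setminus\Gamma),
$$

and

$$
\int u\,L\zeta=\int f\zeta\qquad\text{for all }\zeta\in C_c^\infty(\mathbb R^N\setminus\Gamma).\tag{1}
$$

A point of $\Gamma$ is *nonremovable* if $u$ is essentially unbounded in each of its neighbourhoods. We assume one of the following two conditions.

**(A)** $\max\{p,\ (p-1)S',\ qS',\ (q-1)\frac N{2s}\}<m<S$, and $u\in L^m(\mathbb R^N)\cap L^M(\mathbb R^N)$ for some finite $M>\max\{\frac{pN}{N-\mu},\frac{qN}{2s}\}$.

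**(B)** $p\le P$ and $q\le P-1$.

**Theorem.** *Let $\Gamma\subset\{x_1=0\}$ be compact of zero capacity, and let $u$ be a positive weak solution with a nonremovable point. Assume (A) or (B). Then $u$ has a representative that is locally Hölder continuous in $\mathbb R^N\setminus\Gamma$, and locally Lipschitz there in case (B). It satisfies*

$$
u(x_1,x')=u(-x_1,x')\qquad\text{in }\mathbb R^N\setminus\Gamma .
$$

*For every $x'$, the function $t\mapsto u(t,x')$ is strictly increasing on $(-\infty,0)$ and strictly decreasing on $(0,\infty)$.*

Since $m<S$ is equivalent to $p+q+1<2P$, case (A) is exactly Theorems 1.1 and 1.2 of [1]. Case (B) contains Theorem 1.3 of [1], which assumes in addition that $N\ge2$ and $(p,q)\ne(P,P-1)$.

### Previous work

The only proof of these theorems that I know is that of Gu, Jevnikar and Yang [1]. It uses moving planes in energy form, following work of Montoro, Punzo and Sciunzi [4] on local nonlinearities. The sequel [2] applies the same method to the critical pair $(P,P-1)$, for $N\ge2$ and solutions assumed continuous off $\Gamma$.

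For $\Gamma=\{0\}$, the paper [3] uses a Riesz decomposition and moving spheres. It assumes $u=O(|x|^{-d})$ and $u\to\infty$ at the origin, and a weighted integrability condition on $f$. Classical solutions for the critical pair with $\Gamma=\{0\}$ are treated in [5]. Moving spheres were applied to local nonlinearities with singular sets of zero capacity in [6, 7].

### What is new

The contribution is a simpler proof, which replaces the main parts of [1] as follows.

| In [1] | Here |
|---|---|
| Antisymmetric $H^s$ truncation, two cutoffs and remainder estimates at the reflected singular set (§3) | One test function, used before any reflection (Lemma 1) |
| The Fall–Jarohs strong maximum principle (Lemma 5.1) | Positivity of an explicit kernel (Lemma 2) |
| Interior estimates for $s$-harmonic functions and a bootstrap (Proposition 2.2, Lemmas 2.7 and 6.1) | A convolution estimate in case (A); in case (B), regularity follows from the reflection inequality itself |
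| A second moving-plane proof, for a weighted Kelvin-transformed equation (§6) | One estimate and one connectedness argument for both cases |

At no extra cost, case (B) now includes $N=1$, and it includes the critical pair (when $P>2$) without a continuity assumption.

Several ideas are borrowed. Moving planes and spheres in integral form are due to Chen–Li–Ou [8] and Y. Y. Li [9]; see [10] for Hartree equations. Exhausting a half-space by balls is a standard device [6, 11]. That comparison with Kelvin transforms gives a Lipschitz bound was observed by A. Li and Y. Y. Li and by Li and Nguyen; see [12, Appendix A]. Lemma 1 is a form of the classical Riesz decomposition [13]. We prove it directly, using the convexity inequality of Córdoba and Córdoba [14] and a Fourier proof of the Liouville theorem (compare [15]). All of these steps are proved below.

A reader interested only in case (A) may take $J\equiv1$ and skip everything about balls.

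### Standard tools

We use basic distribution theory and the following facts, in which $0<\beta<N$.

**Hardy–Littlewood–Sobolev (HLS)** [16, Theorem 4.3]. If $1<\rho<\sigma<\infty$ and $\frac1\rho-\frac1\sigma=\frac{N-\beta}N$, then $\|k_\beta*g\|_\sigma\le C\|g\|_\rho$.

**Sobolev embedding** [17, §6]. The completion $\dot H^s$ of $C_c^\infty(\mathbb R^N)$ under $[\,\cdot\,]$ is a Hilbert space embedded in $L^S$. Also $H^s_{\rm loc}\subset L^S_{\rm loc}$.

**The operator $L$** [17, §3], [18, §2]. On bounded smooth functions,

$$
Lw(x)=C_{N,s}\,\mathrm{P.V.}\!\int\frac{w(x)-w(y)}{|x-y|^{N+2s}}\,dy .
$$

On the Schwartz space, $L$ has symbol $|\xi|^{2s}$ and maps continuously into $(1+|x|)^{-N-2s}L^\infty$. For $\psi\in C_c^\infty$, the $\dot H^s$ inner product of $v$ and $\psi$ is a fixed positive multiple of $\int vL\psi$. There is $\kappa>0$ such that $G=\kappa k_d$ satisfies $L(G*\psi)=G*L\psi=\psi$.

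**(E)** *If $g\in L^\rho(\mathbb R^N)$ for all $\rho$ near $N/(N-\beta)$, then $k_\beta*g$ is bounded and Hölder continuous.* For boundedness, split the kernel at $|x|=1$ and use Hölder's inequality. For continuity, take $\rho$ slightly above $N/(N-\beta)$, so that $\beta\rho'<N<(\beta+1)\rho'$. Then $\|k_\beta(\cdot+h)-k_\beta\|_{\rho'}$ is finite, and by scaling it equals $C|h|^{N-\beta-N/\rho}$.

## 2. The solution is a potential

**Lemma 1.** *There is a finite measure $\nu\ge0$ on $\Gamma$ such that $u=G*f+G*\nu$ a.e.*

*Proof.* **Barriers.** Take $\phi_j$ as in the definition of zero capacity. Let $v_j$ be the element of least norm in the closed convex set $\{v\in\dot H^s:v\ge\phi_j\}$. Then $\|v_j\|_S\le C[\phi_j]\to0$. Comparing $v_j$ with $v_j+t\psi$ as $t\downarrow0$ gives $\int v_jL\psi\ge0$ for $0\le\psi\in C_c^\infty$.

Let $h_j$ be the convolution of $v_j$ with a nonnegative mollifier of sufficiently small support. Then $h_j$ is smooth and vanishes at infinity. After passing to a subsequence,

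$$
h_j\ge1\text{ on }\Gamma,\qquad Lh_j\ge0,\qquad h_j\to0\text{ a.e.}
$$

**The test function.** Fix $t\ge0$ and $0\le\psi\in C_c^\infty(\mathbb R^N)$ with $\psi\not\equiv0$. The function $\varphi=G*\psi+t\psi$ is smooth, strictly positive and vanishes at infinity. Since $L\varphi=\psi+tL\psi$, we have $uL\varphi\in L^1$.

Choose a smooth convex $\Phi$ with $\Phi=0$ on $(-\infty,1]$ and $\Phi'=1$ on $[2,\infty)$. Put

$$
w_j=\varphi-\|\varphi\|_\infty h_j,\qquad \zeta_j=j^{-1}\Phi(jw_j)\ge0 .
$$

Since $w_j$ is nonpositive on $\Gamma$ and vanishes at infinity, $\zeta_j\in C_c^\infty(\mathbb R^N\setminus\Gamma)$. Convexity gives $\zeta_j(x)-\zeta_j(y)\le\Phi'(jw_j(x))\,(w_j(x)-w_j(y))$. Hence

$$
L\zeta_j\le\Phi'(jw_j)Lw_j\le\Phi'(jw_j)L\varphi,
$$

and (1) yields $\int f\zeta_j\le\int\Phi'(jw_j)\,uL\varphi$.

Now $w_j\to\varphi>0$ a.e., so $\zeta_j\to\varphi$ and $\Phi'(jw_j)\to1$ a.e. Fatou's lemma and dominated convergence give $\int f\varphi\le\int uL\varphi$, that is,

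$$
\int(G*f)\psi+t\int f\psi\ \le\ \int u\psi+t\int uL\psi .
$$

Taking $t=0$ shows that $G*f\le u$ a.e. Letting $t\to\infty$ shows that $f\in L^1_{\rm loc}(\mathbb R^N)$ and that $\nu:=Lu-f$ is a nonnegative distribution on $\mathbb R^N$. By (1) it is supported in the compact set $\Gamma$, so it is a finite measure.

**The remainder.** The function $g=u-G*f-G*\nu$ lies in $\mathcal L_s$. By Fubini's theorem, $\int gL\psi=0$ for all $\psi\in C_c^\infty$, and by density for all Schwartz $\psi$. Every function with Fourier transform in $C_c^\infty(\mathbb R^N\setminus\{0\})$ has the form $L\psi$ with $\psi$ Schwartz. So $\hat g$ is supported at the origin, and $g$ is a polynomial.

Since $g\in\mathcal L_s$ and $2s<2$, $g$ is affine. Since $g\ge-G*\nu$ and $G*\nu\to0$ at infinity, $g$ is a nonnegative constant. If it were positive, $u\ge g$ would force $V\equiv\infty$. Thus $g=0$. ∎

From now on $u$ denotes the everywhere defined function $G*f+G*\nu$. It takes values in $(0,\infty]$ and is finite a.e. It is lower semicontinuous by Fatou's lemma.

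## 3. Reflections

A *cap* is a half-space $\Sigma=\{x_1<\lambda\}$ with $\lambda<0$. For it we put

$$
x^*=(2\lambda-x_1,x'),\qquad J(x)=1 .
$$

In case (B) we also count as a cap every ball $\Sigma=B_r(z)$ whose closure misses $\Gamma$. For it we put

$$
x^*=z+\frac{r^2(x-z)}{|x-z|^2},\qquad J(x)=\frac r{|x-z|},
$$

and we always exclude the point $x=z$. For any cap define

$$
u^*(x)=J(x)^du(x^*),\qquad V^*(x)=J(x)^\mu V(x^*),
$$

$$
K_\beta(x,y)=|x-y|^{-\beta}-J(x)^\beta|x^*-y|^{-\beta}.
$$

Call $\Sigma$ *good* if $u\le u^*$ a.e. in $\Sigma$.

By direct expansion, $J(x)^{-2}|x^*-y|^2-|x-y|^2$ equals

$$
4(\lambda-x_1)(\lambda-y_1)\qquad\text{or}\qquad r^{-2}\big(r^2-|x-z|^2\big)\big(r^2-|y-z|^2\big)
$$

for a half-space or a ball, respectively. So for $x\in\Sigma$,

$$
0<K_\beta(x,y)\le k_\beta(x-y)\ \text{ if }y\in\Sigma,\qquad K_\beta(x,y)\le0\ \text{ if }y\notin\Sigma.\tag{2}
$$

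**Lemma 2.** *Let $\Sigma$ be a cap. Each of the inequalities*

$$
V(x)-V^*(x)\le\int_\Sigma K_\mu(x,y)\,\big(u^p-(u^*)^p\big)(y)\,dy,\tag{3}
$$

$$
u(x)-u^*(x)\le\kappa\int_\Sigma K_d(x,y)\,\big(Vu^q-V^*(u^*)^q\big)(y)\,dy\tag{4}
$$

*holds at every $x\in\Sigma$ where both terms on its left are finite.*

*If $\Sigma$ is good, then $u(x)\le u^*(x)$ at every $x\in\Sigma$ where both are finite. This inequality is strict unless $u=u^*$ a.e. in $\Sigma$.*

*Proof.* The identities $|x^*-y^*|=J(x)J(y)|x-y|$ and $J(y^*)=1/J(y)$ give

$$
K_\beta(x,y^*)=-J(y)^{-\beta}K_\beta(x,y).
$$

The map $y\mapsto y^*$ has Jacobian $J^{2N}$ and takes $\Sigma$ onto its exterior. Hence, if $g\ge0$ and $U=k_\beta*g$ is finite at $x$ and $x^*$,

$$
U(x)-J(x)^\beta U(x^*)=\int_{\mathbb R^N}K_\beta(x,y)g(y)\,dy=\int_\Sigma K_\beta(x,y)\big(g(y)-J(y)^{2N-\beta}g(y^*)\big)\,dy .
$$

Apply this with $(\beta,g)=(\mu,u^p)$ and with $(\beta,g)=(d,f)$. In $\Sigma$ we have

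$$
J^{2N-\mu}\ge J^{pd},\qquad J^{2N-d}\ge J^{\mu+qd}.
$$

This is trivial for a half-space, and for a ball it follows from $J\ge1$ and (B). The measure $\nu$ contributes $\kappa\int_\Gamma K_d(x,y)\,d\nu(y)$ to $u(x)-u^*(x)$, and this is nonpositive by (2). This proves (3) and (4).

If $\Sigma$ is good, (3) gives $0<V\le V^*$ a.e. in $\Sigma$. The integrand in (4) is then nonpositive a.e., and it is negative a.e. on $\{u<u^*\}$. ∎

In the next two lemmas, $\Omega$ is any half-space cap in case (A) and any ball cap in case (B).

**Lemma 3.** *There are $a,b\in(S',\infty)$ with $\frac1a+\frac1b=\frac{N+2s-\mu}{N}$ such that*

$$
u\in L^S(\Omega),\quad u^{p-1}\in L^a(\Omega),\quad u^q\in L^b(\Omega),\quad Vu^{q-1}\in L^{N/(2s)}(\Omega).
$$

*In case (A), $u$ is also locally Hölder continuous in $\mathbb R^N\setminus\Gamma$.*

*Proof.* **Case (A).** Take $a=m/(p-1)$ and $b=m/q$. By the definition of $m$ and by (A),

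$$
\frac1\sigma:=\frac pm-\frac{N-\mu}N=\frac{2s}N-\frac{q-1}m>0 .
$$

Thus $1<m/p<N/(N-\mu)<M/p$. By HLS, $V\in L^\sigma$, and so $Vu^{q-1}\in L^{N/(2s)}(\mathbb R^N)$. By (E), $V$ is bounded, and so $f\in L^{M/q}$.

We also have $f=(Vu^{q-1})u\in L^\rho$, where $\frac1\rho=\frac{2s}N+\frac1m$. Since $0<\rho<N/(2s)<M/q$, (E) shows that $G*f$ is bounded and Hölder continuous. The function $G*\nu$ is smooth off $\Gamma$ and bounded on $\Omega$. Hence $u$ is locally Hölder continuous off $\Gamma$, and $u\in L^m(\Omega)\cap L^\infty(\Omega)\subset L^S(\Omega)$.

**Case (B).** Let $B\supset\overline\Omega$ be a slightly larger ball cap. By Sobolev embedding, $u\in L^S(B)$. Since $p-1\le P-1$ and $q\le P-1$, we can take $a=b=\frac S{P-1}=\frac{2N}{N+2s-\mu}$.

Next, $u^p\mathbf 1_B\in L^{S/P}$, so HLS puts its $k_\mu$-potential in $L^{2N/\mu}$. Choose $x_0\in\Omega$ with $V(x_0)<\infty$. For $x\in\Omega$ and $y\notin B$ we have $|x_0-y|\le C|x-y|$, so the rest of $V$ is at most $CV(x_0)$ on $\Omega$. Hence $V\in L^{2N/\mu}(\Omega)$. Finally, $u^{q-1}\in L^{S/(P-2)}(\Omega)$ and $\frac\mu{2N}+\frac{P-2}S=\frac{2s}N$. ∎

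**Lemma 4.** *There is $0\le H\in L^1(\Omega)$ with the following property. If $\Sigma\subset\Omega$ is a cap and the set $E=\{x\in\Sigma:u(x)>u^*(x)\}$ satisfies $\int_EH<1$, then $\Sigma$ is good.*

*Proof.* Put $v=\min(u,u^*)$ and $W=(u-v)\mathbf 1_\Sigma$. Then $W=0$ a.e. outside $E$, and $\|W\|_S<\infty$ because $0\le W\le u\mathbf 1_\Omega$. By (2), (3) and the mean value theorem, $V-V^*\le p\,k_\mu*(u^{p-1}W)$ a.e. in $\Sigma$. Therefore, a.e. in $\Sigma$,

$$
\begin{aligned}
Vu^q-V^*(u^*)^q&\le V(u^q-v^q)+(V-V^*)v^q\\
&\le qVu^{q-1}W+p\,u^q\,\big(k_\mu*(u^{p-1}W)\big)=:F .
\end{aligned}
$$

By (2) and (4), $W\le G*(F\mathbf 1_\Sigma)$ a.e. So HLS gives $\|W\|_S\le C\|F\|_{L^{S'}(\Sigma)}$.

Put $\frac1\rho=\frac1a+\frac1S<1$ and $\frac1\sigma=\frac1{S'}-\frac1b>0$. Then $\frac1\rho-\frac1\sigma=\frac{N-\mu}N$, so convolution with $k_\mu$ is bounded from $L^\rho$ to $L^\sigma$. Hölder's inequality now gives

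$$
\|W\|_S\le C\Big(\|Vu^{q-1}\|_{L^{N/(2s)}(E)}+\|u^q\|_{L^b(\Omega)}\|u^{p-1}\|_{L^a(E)}\Big)\|W\|_S,
$$

with $C$ independent of $\Sigma$. Let $H$ be a sufficiently large multiple of $(Vu^{q-1})^{N/(2s)}+u^{(p-1)a}$. It is integrable on $\Omega$ by Lemma 3. If $\int_EH<1$, then $\|W\|_S\le\frac12\|W\|_S$, and so $W=0$ a.e. ∎

## 4. Proof of the theorem

**Step 1. Regularity.** In case (A) this is part of Lemma 3, so assume (B). Given $x\ne y$ and $\ell>0$, consider the ball $B_r(z)$ with

$$
z=x+\ell\,\frac{x-y}{|x-y|},\qquad r=\sqrt{\ell(\ell+|x-y|)}\le\ell+\tfrac12|x-y|.\tag{5}
$$

It contains $x$, and for this ball $x^*=y$ and $J(x)^2=1+|x-y|/\ell$. If it is a good cap and $u(x),u(y)$ are finite, Lemma 2 gives

$$
u(x)\le\big(1+|x-y|/\ell\big)^{d/2}\,u(y).\tag{6}
$$

Fix $x_0\notin\Gamma$ and a ball cap $\Omega$ centred at $x_0$. Choose $\ell$ so small that $B_{4\ell}(x_0)\subset\Omega$ and $\int_{B_{4\ell}(x_0)}H<1$. By Lemma 4, every ball contained in $B_{4\ell}(x_0)$ is good. This includes the ball (5) whenever $x,y\in B_\ell(x_0)$.

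So (6) holds for all $x,y\in B_\ell(x_0)$ at which $u$ is finite. In particular $u$ is bounded on a dense subset of $B_\ell(x_0)$, and by lower semicontinuity on all of it. Thus (6) holds for all $x,y\in B_\ell(x_0)$, and $u$ is Lipschitz there.

**Step 2. Strictness.** Let $\Sigma$ be a good cap and let $y_0\in\Gamma$ be nonremovable. Near the point $y_0^*\in\Sigma$, the function $u$ is bounded by Step 1, while $u^*$ is essentially unbounded. So $u=u^*$ cannot hold a.e. in $\Sigma$. Lemma 2 gives

$$
u(x)<u^*(x)\qquad\text{for all }x\in\Sigma\text{ with }x^*\notin\Gamma.\tag{7}
$$

**Step 3. Every $\Omega$ as in Lemma 4 is good.** If $\Omega=\{x_1<\lambda\}$, put $\Sigma_t=\{x_1<t\}$ for $t\in I=(-\infty,\lambda]$. If $\Omega=B_r(z)$, put $\Sigma_t=B_t(z)$ for $t\in I=(0,r]$. Write $u_t^*$ and $E_t$ for the corresponding $u^*$ and $E$. By continuity of $u$ off $\Gamma$,

$$
u_\tau^*(x)\to u_t^*(x)\quad\text{as }\tau\to t,\qquad\text{for a.e. }x\in\Sigma_t.\tag{8}
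$$

Let $T=\{t\in I:\Sigma_t\text{ is good}\}$.

- $T$ is nonempty by Lemma 4, because $\int_{\Sigma_t}H\to0$ at the left end of $I$.
- $T$ is closed in $I$ by (8).
- $T$ is open in $I$. Indeed, if $t\in T$, then (7) and (8) give $\mathbf 1_{E_\tau}\to0$ a.e. in $\Sigma_t$ as $\tau\to t$. The same holds trivially outside $\overline{\Sigma_t}$. So $\int_{E_\tau}H\to0$ by dominated convergence, and Lemma 4 applies.

Hence $T=I$, and $\Omega$ is good.

**Step 4. Every half-space cap is good.** In case (A) this is Step 3. In case (B), let $x_1<\lambda<0$ and suppose $y=(2\lambda-x_1,x')\notin\Gamma$. For every $\ell>0$, the ball (5) satisfies

$$
z_1+r\le x_1+\tfrac12|x-y|=\lambda<0 .
$$

It is therefore a cap, and it is good by Step 3. Letting $\ell\to\infty$ in (6) gives $u(x)\le u(y)$, as required.

**Step 5. Conclusion.** Let $t<0$ and $0<|\tau|<|t|$. Applying (7) to the half-space with $\lambda=(t+\tau)/2<0$ gives

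$$
u(t,x')<u(\tau,x').
$$

For $\tau<0$ this is strict increase on $(-\infty,0)$. Letting $\tau\uparrow-t$ gives $u(t,x')\le u(-t,x')$. The function $u(-x_1,x')$ satisfies the same hypotheses as $u$, so the reverse inequality also holds. Hence $u$ is even in $x_1$, and strict decrease on $(0,\infty)$ follows. ∎

**Remark.** The same proof covers $1<p\le P$ and $0<q\le\min(1,P-1)$, provided $u$ is locally bounded off $\Gamma$. In case (B), the assumption $q>1$ was used only twice.

- In Lemma 3 it was used to control $Vu^{q-1}$. This function is now bounded on $\Omega$: the same splitting shows that $V$ is bounded, and the positive lower semicontinuous function $u$ has a positive minimum on $\overline\Omega$.
- In Lemma 4 it was used for $u^q-v^q\le qu^{q-1}(u-v)$. For $q\le1$ one uses $u^q-v^q\le u^{q-1}(u-v)$ instead, as in [2].

So the main theorem of [2] also follows, for all $0<\mu<N$.
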